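\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Znr}{\widehat{\mathbf{Z}}_p^{\mathrm{nr}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\ddR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\dfont}{\mathbf{D}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
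\newcommand{\eps}{\varepsilon}
\renewcommand{\det}{\operatorname{det}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{conjEP}{Conjecture $C_{\EP}(L/K,V)$}
\newtheorem*{conjIw}{Conjecture $C_{\Iw}(K_\infty/K,V)$}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Iwasawa theory of crystalline representations]
{Iwasawa theory of crystalline representations:
a short proof of the theorem of Benois and Berger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the conjectures $\delta_{\Zp}(V)$ and
$C_{\EP}(L/K,V)$, for a crystalline representation $V$ of an unramified
$p$-adic field $K$ and $L\subset K(\mu_{p^\infty})$. The determinant of
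Perrin-Riou's exponential is read off from the identity
$\psi-1=\psi\circ(1-\varphi)$ on the Wach module. Descent is carried out only
where there is no exceptional zero, and the remaining cases are obtained as
limits of unramified twists.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte des conjectures $\delta_{\Zp}(V)$ et
$C_{\EP}(L/K,V)$ dans le cas cristallin. Le d\'eterminant de l'exponentielle
se lit sur le module de Wach, et les z\'eros exceptionnels sont \'evit\'es
par torsion non ramifi\'ee et passage \`a la limite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix an odd prime $p$, a finite unramified extension $K$ of $\Qp$, a
crystalline representation $V$ of $G_K$ and a stable lattice $T\subset V$. Put
$K_n=K(\zeta_{p^n})$, $K_\infty=\bigcup K_n$, $\Gamma=\Gal(K_\infty/K)$ and
$\Lambda=\Zp[[\Gamma]]$. Benois and Berger \cite{BB} proved two conjectures on
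the cohomology of $T$ in this tower. Both arise when the conjectures of Bloch
and Kato are compared with the functional equation. The purpose of this
article is to prove them more simply.

The first conjecture is due to Fontaine and Perrin-Riou \cite{FP} and, in its
equivariant form, to Kato. For a finite abelian extension $L/K$ with group
$G$, let
\[ \Delta_{\EP}(L/K,T)=\det_{\Zp[G]}\RG(L,T)\otimes
   \det_{\Zp[G]}\Ind_{L/\Qp}T. \]
Bloch--Kato theory identifies $\det^{-1}\RG(L,V)$ with $\det\ddR^L(V)$. Take
the determinant of the de Rham comparison isomorphism, divide it by the
appropriate power of $t$ and by the local constant of $\Ind_{L/\Qp}V$, and
multiply it by the factor $\Gamma^*(V)$. The result is a map $\delta_{V,L/K}$
from $\Delta_{\EP}(L/K,T)$ to $\Znr[G][1/p]$. Let $\sigma$ be the arithmetic
Frobenius, extended to $\Qp^{\mathrm{ab}}$ so as to fix $\mu_{p^\infty}$. Let
$\Zp[G]_{V,L/K}$ be the set of $x\in\Znr[G]$ such that
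$\sigma(x)=\det_{\Zp[G]}(\Ind_{L/\Qp}T)(\sigma)\,x$.

\begin{conjEP}
$\delta_{V,L/K}(\Delta_{\EP}(L/K,T))=\Zp[G]_{V,L/K}$.
\end{conjEP}

This makes sense for any de Rham representation of any $p$-adic field, and the
case $L=K$ is denoted by $C_{\EP}(K,V)$.

The second conjecture is Perrin-Riou's $\delta_{\Zp}(V)$. It concerns her
exponential $\Exp_{V,h}$ \cite{PR}, where $h\geq1$ and
$\Fil^{-h}\dcris(V)=\dcris(V)$. Put $\ell_j=j-\log\gamma/\log\chi(\gamma)$,
where $\chi$ is the cyclotomic character and $\gamma\in\Gamma$ has infinite
order, and
\begin{gather*}
\mathbf{\Gamma}_h(V)=\prod_{j>-h}\ell_{-j}^{\,\dim_{\Qp}\Fil^j\dcris(V)},\\
\Delta_{\Iw}(K_\infty/K,T)=\det_\Lambda\RG_{\Iw}(K,T)\otimes
\det_\Lambda\Ind_{K_\infty/\Qp}T.
\end{gather*}
The comparison isomorphism and $\mathbf{\Gamma}_h(V)^{-1}\det\Exp_{V,h}$
define a map $\delta_{V,K_\infty/K}$ on this line. Its values are a priori
meromorphic functions of a character of $\Gamma$. Let
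$\Lambda_{V,K_\infty/K}=\Lambda\otimes(\Zp)_{V,K/K}$.

\begin{conjIw}
$\delta_{V,K_\infty/K}(\Delta_{\Iw}(K_\infty/K,T))=\Lambda_{V,K_\infty/K}$.
\end{conjIw}

Both maps $\delta$ are written out below, in \S\ref{cep} and \S\ref{ciw}. We
prove the following results of \cite{BB}, with no condition on the Hodge--Tate
weights or on the eigenvalues of Frobenius.

\begin{theoA}
Let $K/\Qp$ be finite and unramified, and let $V$ be a crystalline
representation of $G_K$. Then:
\begin{enumerate}
\item $C_{\Iw}(K_\infty/K,V)$ holds;
\item $C_{\EP}(L/K,V)$ holds for every finite extension $L/K$ inside
$K_\infty$.
\end{enumerate}
\end{theoA}

\begin{coroB}
Under the same hypotheses:
\begin{enumerate}
\item $C_{\EP}(L,V)$ holds for every finite extension $L/K$ inside
$\Qp^{\mathrm{ab}}$;
\item $C_{\EP}(K,V(\eta))$ holds for every character $\eta$ of $\Gamma$ of
finite order.
\end{enumerate}
\end{coroB}

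The proof rests on three observations.
\begin{itemize}
\item[(a)] On the Wach module $N$, the operator $\psi-1$ factors as
$N\xrightarrow{1-\varphi}\varphi^*N\xrightarrow{\psi}N$. The first arrow has
the same Euler characteristic over $\Lambda$ as the inclusion
$N\subset\varphi^*N$. This determines the determinant of Iwasawa cohomology
integrally, with its torsion and its $H^2$ included
(Proposition \ref{index}).
\item[(b)] Near a character with no exceptional zero, $1-\varphi$ and the
normalised exponential are two square matrices whose product is a uniformiser.
Descent then amounts to putting them in Smith normal form
(Proposition \ref{descent}).
\item[(c)] The Bloch--Kato trivialisation is continuous under unramified
twists, even where the cohomology jumps (Proposition \ref{continuity}). Almost
all twists have no exceptional zero and $\Zp[G]^\times$ is closed, so the
exceptional cases need no computation.
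\end{itemize}

Chapter \ref{chap1} recalls the background. Chapter \ref{chap2} makes $C_{\EP}$
explicit and proves (c). Chapter \ref{chap3} introduces the exponential and
proves (a). Chapter \ref{chap4} contains (b) and the proofs of Theorem A and
Corollary B. Apart from the foundations of the subject, we quote two results:
the basic properties of Wach modules (Theorem \ref{wach}), and the explicit
formulas for $\Exp_{V,h}$ and $\exp^*$ (Theorem \ref{formulas}). The latter are
a form of the explicit reciprocity law and say nothing about lattices. Both
results predate \cite{BB}. We assume neither the rational statement
$\delta_{\Qp}(V)$ nor the case of rank one.

We end with earlier work. The proof in \cite{BB} starts from
$\delta_{\Qp}(V)$, removes the subquotients $\Qp(m)$ by d\'evissage, and gets
integrality from congruences for cup products. Its descent computes Bockstein
maps at the exceptional zeros. Loeffler, Venjakob and Zerbes \cite{LVZ} gave a
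second proof, which is the closest to ours. It yields a finer statement over
$\Qp^{\mathrm{ab}}$ that we do not consider. Their descent separates three
classes of characters, and the last class requires induction on the dimension
and the rank one theorem of \cite{Ve}.

Several of our ingredients come from this literature. The module
$(\varphi^*N)^{\psi=0}$ and its basis appear in \cite{BB,LLZ1}. We follow
\cite{LLZ2,LVZ} in factoring the regulator through this module, and
\cite{BB,LVZ} in fixing the power of $p$ by a specialisation at the level of
$K_1$. In \cite{LLZ2} the index of $1-\varphi$ is deduced from
$\delta_{\Qp}(V)$, whereas (a) computes it directly. The truncation used in (a)
is an integral analogue of one used by Nakamura \cite[\S3]{Na} over the Robba
ring. The derivative formula implicit in (b) goes back to \cite{PR}; see also
\cite{LVZ,IN}. The savings come from (a) and above all from (c), which we have
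not seen used for this purpose.

\section{Crystalline representations}\label{chap1}

This chapter fixes notation and recalls what we need about Wach modules, Galois
cohomology and the Bloch--Kato exponential.

\subsection{Notation and reduction to $\Qp$}\label{notation}

Since $K/\Qp$ is unramified, $\Ind_{K/\Qp}V$ is crystalline, its filtered
$\varphi$-module is $\dcris(V)$ viewed over $\Qp$, and $\Gamma$ is also the
group of $\Qp(\mu_{p^\infty})/\Qp$. Shapiro's lemma identifies the
cohomologies of $V$ and $\Ind_{K/\Qp}V$. It respects duality and the
Bloch--Kato exponentials, hence also Perrin-Riou's exponential. Both
conjectures are therefore unchanged by induction, and \emph{from now on
$K=\Qp$}.

For the sake of Corollary B we allow coefficients in a finite extension $E$ of
$\Qp$, with ring of integers $\OO$. Thus $T$ is free of rank $d$ over $\OO$, and
$\OO$ replaces $\Zp$ in the conjectures. They are insensitive to enlarging $E$,
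so we always assume that $E$ contains the values of the finite order characters
under discussion. Put $D=\dcris(V)$. Let $w_1,\dots,w_d$ be the Hodge--Tate
weights of $V$, that of $\chi$ being $1$, and let $r=\sum w_i$. Fix $h\geq1$
with $h\geq w_i$ for all $i$.

Fix a compatible system $(\zeta_{p^n})_n$ and let $e_k$ be the corresponding
basis of $\Zp(k)$. Put $\Gamma_n=\Gal(K_\infty/K_n)$, $G_n=\Gamma/\Gamma_n$ and
$H=\ker\chi\subset G_{\Qp}$. Write $\Gamma=\Delta\times\Gamma_1$, and let
$\gamma$ be the generator of $\Gamma_1$ with $\chi(\gamma)=1+p$. Let
$\Lambda=\OO[[\Gamma]]$. Let $\calH\supset\Lambda$ be the ring of power series
in $\gamma-1$ over $E[\Delta]$ that converge on the open unit disc, and let
$\calK$ be its total ring of fractions. The value of $\lambda\in\calH$ at a
character $\kappa$ of $\Gamma$ is written $\kappa(\lambda)$. Put
\[ \nabla_j=-\ell_j=\frac{\log\gamma}{\log\chi(\gamma)}-j,\qquad
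\nabla^{[w]}=\begin{cases}\nabla_0\nabla_1\cdots\nabla_{w-1}&(w\geq0),\\
(\nabla_{-1}\nabla_{-2}\cdots\nabla_{w})^{-1}&(w<0).\end{cases} \]
The zeros of $\nabla_j$ are simple. They are the characters $\chi^j\eta$ with
$\eta$ of finite order.

Let $R\subset E[[X]]$ be the ring of series converging on the open unit disc,
with its usual operators $\varphi$, $\psi$ and action of $\Gamma$. Put
$t=\log(1+X)$, $q=\varphi(X)/X$ and $\partial=(1+X)\,d/dX$. Then $\nabla_j$ acts
on $R[1/t]$ as $t\partial-j$. The Mellin transform
$\lambda\mapsto\lambda\cdot(1+X)$ identifies $\calH$ with $R^{\psi=0}$, and
hence $\calH\otimes D$ with $(R\otimes D)^{\psi=0}$. It turns $\partial^j$ into
the automorphism $\Tw_j:g\mapsto\chi(g)^jg$. In particular
$\chi^j(f)=(\partial^jf)(0)$.

\subsection{Wach modules and $(\varphi,\Gamma)$-modules}

Let $\mathbf{A}$ be the $p$-adic completion of $\OO[[X]][1/X]$, and let
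$\dfont(T)$ be the $(\varphi,\Gamma)$-module of $T$ over $\mathbf{A}$.

\begin{theo}[Wach, Colmez, Berger]\label{wach}
Suppose that all $w_i$ lie in $[1,h]$. There is a free $\OO[[X]]$-module
$N\subset\dfont(T)$ with $\mathbf{A}\otimes N=\dfont(T)$ such that:
\begin{enumerate}
\item $N$ is stable under $\Gamma$, which acts trivially on $N/XN$;
\item $q^h\varphi^*N\subset N\subset q\,\varphi^*N$, where $\varphi^*N$ is the
$\OO[[X]]$-span of $\varphi(N)$;
\item the comparison isomorphism, which commutes with $\varphi$ and $\Gamma$,
embeds $R\otimes N$ in $R\otimes D$ with elementary divisors
$(t/X)^{w_1},\dots,(t/X)^{w_d}$.
\end{enumerate}
\end{theo}

See \cite[\S\S II.1--II.2, III.2--III.3]{Be2}, applied to $T(-h)$, with
$N=X^{-h}\mathbf{N}(T(-h))\otimes e_h$. The case $E=\Qp$ implies the general
one. Indeed, $N$ has depth $2$, so it is free over $\OO[[X]]$. Moreover $\Gamma$
permutes the primitive $p^n$-th roots of unity transitively, so the elementary
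divisors over $E$ are determined by those over $\Qp$.

We have $\varphi^*N=\bigoplus_{a=0}^{p-1}(1+X)^a\varphi(N)$, and $\psi$ is
$\varphi^{-1}$ on the first summand and zero on the others. Thus
$\psi(\varphi^*N)=N$, and in particular $\psi(N)\subset N$.

\subsection{Galois cohomology}\label{cohomology}

Let $A$ be a finite product of complete noetherian local $\Zp$-algebras with
finite residue fields. If $M$ is a finite free $A$-module with a continuous
action of $G_{\Qp}$, then $\RG(\Qp,M)$ is a perfect complex whose formation
commutes with change of the ring $A$ \cite[Prop.~1.6.5]{FK}. This applies to
$\RG_{\Iw}(\Qp,T)=\RG(\Qp,\Lambda\otimes T)$ and to
$\RG(L,T)=\RG(\Qp,\OO[G]\otimes T)$, where $g\in G_{\Qp}$ acts on the group ring
as multiplication by $g^{-1}$. Specialising either complex at a character
$\eta$ of finite order gives
\[ \RG(\Qp,V_\eta),\qquad\text{where }V_\eta=V(\eta^{-1}). \]

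By a theorem of Fontaine \cite[\S II]{CC}, $H^1_{\Iw}(T)$ and $H^2_{\Iw}(T)$ are
the kernel and cokernel of $\psi-1$ on $\dfont(T)$. The other groups vanish.
The next lemma is a variant of \cite[Appendix~A]{Be1}.

\begin{lemm}\label{psiN}
If all $w_i\geq1$, then $H^1_{\Iw}(T)=N^{\psi=1}$ and
$H^2_{\Iw}(T)=N/(\psi-1)N$.
\end{lemm}

\begin{proof}
We must show that $\psi-1$ is bijective on $\dfont(T)/N$. This module is
$p$-adically complete and has no $p$-torsion, so we may work modulo $p$. There
$q=X^{p-1}$, and for $k\geq1$ we have
\[ X^{-k}N\subset X^{p-1-k}\varphi^*N\subset\varphi(X^{1-k})\varphi^*N. \]
Hence $\psi(X^{-k}N)\subset X^{1-k}N$ modulo $p$, and $\psi$ is locally
nilpotent on the quotient.
\end{proof}

For arbitrary weights, choose $k\geq0$ with $w_i+k\geq1$ for all $i$. The lemma
for $T(k)$ shows that $H^1_{\Iw}(T)\subset(t^{-k}R\otimes D)^{\psi=1}$.

\subsection{The Bloch--Kato exponential}\label{blochkato}

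Let $W$ be a de Rham representation of $G_{\Qp}$ over $E$, and let
$t_W=\ddR(W)/\Fil^0$. For $k\geq0$ put $B^0=t^{-k}\bcris^+$ and
$B^1=B^0\oplus t^{-k}\bdR^+/\bdR^+$. The fundamental sequence
\begin{equation}\label{fund}
0\to\Qp\to B^0\xrightarrow{(1-\varphi,\,\mathrm{pr})}B^1\to0
\end{equation}
is an exact sequence of Banach spaces \cite[Th.~5.3.7]{Fo}. Tensor it with $W$
and take $k$ large. The inclusion of invariants into continuous cochains gives
a morphism to $\RG(\Qp,W)$ from
\[ C_f(W)=[\dcris(W)\xrightarrow{(1-\varphi,\,\mathrm{pr})}\dcris(W)\oplus t_W]
\qquad\text{(degrees $0,1$)}. \]
Transposing this morphism for $W^*(1)$ under the cup product gives a morphism
from $\RG(\Qp,W)$ to
\[ C_s(W)=[\dcris(W^*(1))^*\oplus\Fil^0\ddR(W)\to\dcris(W^*(1))^*]
\qquad\text{(degrees $1,2$)}, \]
whose differential is the transpose of that of $C_f(W^*(1))$.

By \cite[Prop.~3.8 and Cor.~3.8.4]{BK}, the cohomology of $C_f(W)$ maps
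isomorphically onto $H^0(\Qp,W)$ and $H^1_f(\Qp,W)$, and $H^1_f(\Qp,W)$ is the
exact annihilator of $H^1_f(\Qp,W^*(1))$. In other words, the composite
\begin{equation}\label{triangle}
C_f(W)\to\RG(\Qp,W)\to C_s(W)
\end{equation}
is zero, and the cone of the first arrow maps quasi-isomorphically to $C_s(W)$.

We call $W$ \emph{regular} if $1-\varphi$ is bijective on $\dcris(W)$ and on
$\dcris(W^*(1))$. In that case $H^0(\Qp,W)=H^2(\Qp,W)=0$, and \eqref{triangle}
gives the exact sequence
\begin{equation}\label{short}
0\to t_W\xrightarrow{\exp}H^1(\Qp,W)\xrightarrow{\exp^*}\Fil^0\ddR(W)\to0.
\end{equation}
If $\eta\neq1$, then $V_\eta$ is regular, because both spaces $\dcris$ vanish.
The representation $V$ itself is regular if and only if neither $1$ nor $p^{-1}$
is an eigenvalue of $\varphi$ on $D$.

\section{Determinants and local constants}\label{chap2}

We write $C_{\EP}(L/K,V)$ character by character, and then study how its terms
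vary under unramified twists.

\subsection{Determinants of Galois cohomology}

Determinants are the graded ones of \cite{KM}. In $\det C_f(W)$, cancel the two
copies of $\dcris(W)$ by means of the identity map, and do the same in
$\det C_s(W)$. The triangle \eqref{triangle} then gives the Bloch--Kato
trivialisation
\[ \theta_W:\det^{-1}\RG(\Qp,W)\simeq\det t_W\otimes\det\Fil^0\ddR(W)
\simeq\det\ddR(W). \]
If $W$ is regular, let $\theta^0_W:\det H^1(\Qp,W)\simeq\det\ddR(W)$ be the
isomorphism defined by \eqref{short}. It corresponds to cancelling by means of
$1-\varphi$ and its transpose instead of the identity. Hence
\begin{equation}\label{euler}
\theta_W=\pm\frac{\det(1-\varphi\mid\dcris(W))}
{\det(1-\varphi\mid\dcris(W^*(1)))}\,\theta_W^0,
\end{equation}
with a sign that depends only on $\dim W$ and $\dim t_W$. \emph{In what follows,
$\pm$ always denotes a sign independent of the character $\eta$.}

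\begin{rema}
One can also define $\theta_W$ from the long cohomology sequence of
\eqref{triangle}, as in \cite{BB}. We give the arrows of that sequence the signs
induced by the triangle. Another convention would multiply $\theta_{V_\eta}$ by
one sign for all $\eta\neq1$ and possibly by the opposite sign for $\eta=1$.
This has no effect on the conjecture if $p\nmid\#G$. If $p\mid\#G$, the
conjecture can hold for only one relative sign, because a unit of $\OO[G]$ takes
congruent values at $1$ and at a character of order $p$.
\end{rema}

\subsection{The conjecture $C_{\EP}(L/K,V)$}\label{cep}

Fix a basis $\omega$ of $\det T$. The character $\chi^{-r}\det V$ is unramified,
so there is $\alpha\in(\OO\otimes\Znr)^\times$ with
$\sigma(\alpha)=(\det V)(\sigma)\,\alpha$. Then
\[ m=\alpha^{-1}t^{-r}\omega \]
is a basis of $\det D$, and $\det(\varphi\mid D)\in p^{-r}\OO^\times$. For
$L\subset K_\infty$, the lattices on the right-hand sides of the two conjectures
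are $\alpha\,\OO[G]$ and $\alpha\Lambda$.

Let $\eta$ be a character of $\Gamma$ of conductor $p^a$. Put
$\tau(\eta)=\sum_{g\in G_a}\eta(g)^{-1}\otimes g(\zeta_{p^a})\in E\otimes K_a$,
with $\tau(1)=1$. Then $\tau(\eta)\tau(\eta^{-1})=\eta(-1)p^a$, where we identify
$\Gamma$ with $\Zp^\times$, and
\[ D_\eta:=\ddR(V_\eta)=\tau(\eta)D\subset K_a\otimes_{\Qp}D. \]
The Weil--Deligne representation of $V_\eta$ is the tensor product of
$\eta^{-1}$ and the unramified representation on which geometric Frobenius acts
as $\varphi\mid D$. The formulas for the local constant of a character and of an
unramified twist \cite[\S\S3, 5]{De} give
\begin{equation}\label{epsilon}
\eps(V_\eta)=\tau(\eta^{-1})^d\det(\varphi\mid D)^a.
\end{equation}
Thus $\eps(V_\eta)^{-1}m$ is a basis of $\det D_\eta$. Finally
$\Gamma^*(V)=\prod_i\Gamma^*(w_i)$, where $\Gamma^*(w)=(w-1)!$ for $w\geq1$ and
$\Gamma^*(w)=(-1)^w/(-w)!$ for $w\leq0$.

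Let $L\subset K_\infty$ be finite over $\Qp$ with group $G$, and let $z_L$ be a
basis of $\det^{-1}_{\OO[G]}\RG(L,T)$. For a character $\eta$ of $G$, let
$z_\eta\in\det^{-1}\RG(\Qp,V_\eta)$ be the specialisation of $z_L$. Define
$b_\eta\in E^\times$ by
\begin{equation}\label{defb}
\theta_{V_\eta}(z_\eta)=b_\eta\,\Gamma^*(V)\,\eps(V_\eta)^{-1}m.
\end{equation}
By definition, the $\eta$-component of $\delta_{V,L/K}(z_L^{-1}\otimes\omega)$ is
\[ \Gamma^*(V)\,\eps(V_\eta)^{-1}\,
\frac{t^{-r}\omega}{\theta_{V_\eta}(z_\eta)}=\frac{\alpha}{b_\eta}. \]
Identifying $E[G]$ with $\prod_\eta E$, we obtain
\begin{equation}\label{cepform}
C_{\EP}(L/K,V)\iff(b_\eta)_\eta\in\OO[G]^\times.
\end{equation}

\subsection{Unramified twists}\label{twists}

Let $A=\OO[[Y]]$, and let $\mu:G_{\Qp}\to A^\times$ be the unramified character
with $\mu(\sigma)=e^{pY}$. Choose $\xi\in\Znr$ with $\sigma(\xi)=\xi-1$, and put
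$v=e^{p\xi Y}\in\Znr[[Y]]^\times$. Then $\sigma(v)=e^{-pY}v$.

For $y\in p\Zp$, a subscript $y$ denotes specialisation at $Y=y$.
Multiplication by $v_y$ identifies $\dcris(W)$ and $\ddR(W)$ with
$\dcris(W(\mu_y))$ and $\ddR(W(\mu_y))$. This respects the filtrations, and the
Frobenius of $W(\mu_y)$ corresponds to $e^{-py}\varphi$.

\begin{prop}\label{continuity}
Let $M$ be a stable lattice in a de Rham representation $W$ of dimension $d$,
and let $\mathbf{z}\in\det_A^{-1}\RG(\Qp,M\otimes A(\mu))$. Then the map
\[ p\Zp\to\det\ddR(W),\qquad y\mapsto v_y^{-d}\,\theta_{W(\mu_y)}(\mathbf{z}_y) \]
is continuous.
\end{prop}

\begin{proof}
We construct \eqref{triangle} over the principal ideal domain $S=A[1/p]$. Let
$\mathbf{C}$ be a bounded complex of finite free $S$-modules representing
$\RG(\Qp,M\otimes A(\mu))[1/p]$. Let $\mathbf{C}_f$ have the same terms as
$S\otimes C_f(W)$, with differential $(1-e^{-pY}\varphi,\mathrm{pr})$.

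Each Banach space $B$ in \eqref{fund} has a Galois stable unit ball $B^\circ$.
Take continuous cochains with values in $B^\circ[[Y]]\otimes_{\Zp}M$, with the
$(p,Y)$-adic topology and the action twisted by $\mu$, and then invert $p$. The
sequence \eqref{fund} splits as a sequence of $\Qp$-Banach spaces, so we obtain
a short exact sequence of complexes. Multiplication by $v$ maps
$\mathbf{C}_f^i$ to the invariant $0$-cochains for $B^i$, for $i=0,1$. It
commutes with the differentials because $\varphi(v)=e^{-pY}v$. This defines a
morphism $\mathbf{C}_f\to\mathbf{C}$ in the derived category of $S$.

Apply the same construction to $W^*(1)$ and $\mu^{-1}$, and transpose under the
cup product. We get a morphism $\mathbf{C}\to\mathbf{C}_s$, where $\mathbf{C}_s$
has the same terms as $S\otimes C_s(W)$. Represent both morphisms by maps of
complexes. By construction they specialise at each $y$ to \eqref{triangle} for
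$W(\mu_y)$.

Their composite is thus homotopic to zero at each $y$. But $\mathbf{C}_f$ lies
in degrees $0,1$ and $\mathbf{C}_s$ in degrees $1,2$, so the only homotopy is
zero. The composite therefore vanishes at every $y\in p\Zp$, and hence vanishes.
We obtain a map
\[ \mathrm{Cone}(\mathbf{C}_f\to\mathbf{C})\to\mathbf{C}_s \]
of bounded complexes of finite free $S$-modules, which is a quasi-isomorphism at
each $y\in p\Zp$. The cohomology of its cone is then killed by some $j\in S$
with no zero in $p\Zp$. Taking determinants over $S[1/j]$ gives an isomorphism
\[ S[1/j]\otimes_S\det^{-1}\mathbf{C}\simeq S[1/j]\otimes_E\det\ddR(W) \]
which specialises to $v_y^{-d}\theta_{W(\mu_y)}$ at every $y\in p\Zp$. Elements
of $S[1/j]$ are continuous functions on $p\Zp$, and the proposition follows.
\end{proof}

\section{Perrin-Riou's exponential}\label{chap3}

We recall the explicit formulas, replace the exponential by its normalised
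inverse, and compute the determinant of the latter on the Wach module.

\subsection{Explicit formulas}

Let $\calD(V)=\Lambda\otimes_\OO D\subset(R\otimes D)^{\psi=0}$. Let $\calD(V)^0$
be the submodule of those $f$ with $\chi^j(f)\in(1-p^j\varphi)D$ for all
$j\in\ZZ$. The quotient $\calD(V)/\calD(V)^0$ is finite dimensional. It is
supported at the characters $\chi^j$ for which $p^{-j}$ is an eigenvalue of
$\varphi$. For $f\in\calD(V)^0$, the equation $(1-\varphi)F=f$ has a solution
$F\in R\otimes D$. Perrin-Riou's exponential \cite{PR} is a $\Lambda$-linear map
\[ \Exp_{V,h}:\calD(V)^0\to\calH\otimes_\Lambda(H^1_{\Iw}(T)/T^H). \]

For $n\geq1$, let $\varphi^{-n}:R[1/t]\otimes D\to K_n((t))\otimes_{\Qp}D$ be
given by $X\mapsto\zeta_{p^n}e^{t/p^n}-1$ and by $\varphi^{-n}$ on $D$. Let
$\ev_n(x)\in K_n\otimes D$ be the coefficient of $t^0$ in
$p^{-n}\varphi^{-n}(x)$. Note that $\ev_n(\nabla_jx)=-j\,\ev_n(x)$.

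\begin{theo}[Perrin-Riou, Cherbonnier--Colmez, Berger]\label{formulas}
Let $f\in\calD(V)^0$, let $F\in R\otimes D$ satisfy $(1-\varphi)F=f$, and let
$n\geq1$.
\begin{enumerate}
\item The image of $\Exp_{V,h}(f)$ in $H^1(K_n,V)/H^1(\Gamma_n,V^H)$ is
$(h-1)!\exp(\ev_nF)$.
\item The image of $\Exp_{V,h}(f)$ in $(R[1/t]\otimes D)^{\psi=1}/V^H$ is
$\pm\nabla^{[h]}F$.
\item If $x\in H^1_{\Iw}(T)$ has image $x_n\in H^1(K_n,V)$, then
$\exp^*(x_n)=\pm\ev_n(x)$.
\end{enumerate}
\end{theo}

Part (1) is the interpolation property of \cite{PR}. Parts (2) and (3) are
\cite[Th.~II.13 and Th.~II.6]{Be1}; see also \cite[Th.~IV.2.1]{CC}. The signs
depend only on $h$ and on normalisations.

\subsection{The regulator}

Let $k\geq0$ be such that all $w_i+k\geq1$. The operator
$\nabla_{-1}\cdots\nabla_{-k}=\partial^k\circ t^k$ maps $t^{-k}R$ into $R$. For
$x\in(t^{-k}R\otimes D)^{\psi=1}$ we may therefore put
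\begin{equation}\label{defL}
\calL_V(x)=\nabla^{[-k]}\cdot(1-\varphi)(\nabla_{-1}\cdots\nabla_{-k}\,x)
\in\calK\otimes D.
\end{equation}
This map is $\calH$-linear and independent of $k$. It equals $1-\varphi$ on
$(R\otimes D)^{\psi=1}$, and it kills the torsion module $V^H$. By
Theorem \ref{formulas}(2),
\begin{equation}\label{inverse}
\calL_V\circ\Exp_{V,h}=\pm\nabla^{[h]}.
\end{equation}

Fix a basis $z$ of $\det_\Lambda^{-1}\RG_{\Iw}(\Qp,T)$. The module $H^1_{\Iw}(T)$
has rank $d$ and $H^2_{\Iw}(T)$ is torsion, so $z$ is also a basis of
$\det_\calK(\calK\otimes H^1_{\Iw}(T))$. Define $u_V\in\calK$ by
\begin{equation}\label{defu}
(\det\calL_V)(z)=u_V\,\ell(V)\,m,\qquad\text{where }
\ell(V)=\prod_{i=1}^d\nabla^{[w_i]}.
\end{equation}
It lies in $\calK^\times$ by \eqref{inverse}, and it is well defined up to
$\Lambda^\times$.

\begin{lemm}\label{twist}
For every $j\in\ZZ$, we have $u_V=\Tw_j(u_{V(j)})$ up to $\Lambda^\times$.
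\end{lemm}

\begin{proof}
By comparing $V$ and $V(j)$ with a common twist, we may assume that $j=k$ is as
in \eqref{defL}. The map $x\mapsto x\otimes e_k$ identifies the Iwasawa
cohomologies of $T$ and $T(k)$, and
$\lambda(x\otimes e_k)=(\Tw_k(\lambda)x)\otimes e_k$. Identify $\dcris(V(k))$
with $D$ by means of $t^{-k}e_k$. This preserves $m$, and it gives
$\calL_{V(k)}(x\otimes e_k)=(1-p^{-k}\varphi)(t^kx)$. Since
$\partial\varphi=p\varphi\partial$,
\[ \Tw_k\calL_{V(k)}(x\otimes e_k)=(1-\varphi)\partial^k(t^kx)
=\nabla_{-1}\cdots\nabla_{-k}\,\calL_V(x). \]
We also have $\Tw_k\ell(V(k))=(\nabla_{-1}\cdots\nabla_{-k})^d\ell(V)$, because
$\Tw_k\nabla_i=\nabla_{i-k}$. The lemma follows on taking determinants.
\end{proof}

\subsection{The regulator and the Wach module}\label{wachreg}

In this section all $w_i$ lie in $[1,h]$. By Lemma \ref{psiN}, the regulator is
the composite
\[ H^1_{\Iw}(T)=N^{\psi=1}\xrightarrow{1-\varphi}P\subset\calH\otimes D,
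\qquad\text{where }P=(\varphi^*N)^{\psi=0}. \]
Averaging over $\Delta$, we choose a basis $n_1,\dots,n_d$ of $N$ fixed by
$\Delta$.

\begin{lemm}\label{basis}
The elements $p_i=(1+X)\varphi(n_i)$ form a basis of $P$ over $\Lambda$. If
$\nu\in\calH$ is defined by $p_1\wedge\dots\wedge p_d=\nu\,m$ in
$\det_\calH(\calH\otimes D)$, then $\eta(\nu)\in p^{-r}\OO^\times$ for every
character $\eta$ of $\Gamma/\Gamma_1$.
\end{lemm}

\begin{proof}
The group $\Delta$ permutes the summands of
$P=\bigoplus_{a=1}^{p-1}(1+X)^a\varphi(N)$ simply transitively. So we must show
that the $p_i$ form a basis of $(1+X)\varphi(N)$ over $\OO[[\gamma-1]]$. Under
the bijection $x\mapsto(1+X)\varphi(x)$, the operator $\gamma-1$ corresponds to
$U=(1+X)\gamma-1$ on $N$.

The element $(\gamma-1)n_i\in XN$ is fixed by $\Delta$. Since $\Delta$ acts on
$XN/X^2N$ by the nontrivial character $\chi|_\Delta$, it lies in $X^2N$. We also
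have $\gamma(X)\equiv X\bmod(p,X^p)$, with $p\geq3$. Therefore
\[ U(X^kn_i)\equiv X^{k+1}n_i\mod(p,X^{k+2})N\qquad(k\geq0). \]
It follows that $U^kn_i\equiv X^kn_i\bmod(p,X^{k+1})N$. The map
$\OO[[U]]^d\to N$ defined by the $n_i$ is thus bijective modulo $p$, and hence
bijective.

By Theorem \ref{wach}(3), $n_1\wedge\dots\wedge n_d=\beta\,(t/X)^rm$ with
$\beta\in R^\times=E^\times\OO[[X]]^\times$. Both $n_1\wedge\dots\wedge n_d$ and
$t^rm=\alpha^{-1}\omega$ are bases of $\dfont(\det T)$. Hence
$\beta\in\mathbf{A}^\times$, so $\beta\in\OO[[X]]^\times$ and
$n_1(0)\wedge\dots\wedge n_d(0)\in\OO^\times m$.

Evaluation at $X=\zeta_p-1$ identifies $\calH/(\gamma-1)=E[\Delta]$ with
$E\otimes K_1$, sending $1$ to $\zeta_p$. It sends $p_i$ to
$\zeta_p\otimes\varphi(n_i(0))$. Thus $\eta(p_i)=\varphi(n_i(0))$, and
$\eta(\nu)\in\det(\varphi\mid D)\,\OO^\times=p^{-r}\OO^\times$.
\end{proof}

\begin{prop}\label{index}
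Up to $\Lambda^\times$, we have $u_V\,\ell(V)=c\,\nu$, where
\[ c=\prod_{i=1}^d\ \prod_{j=0}^{w_i-1}(\gamma-\chi(\gamma)^j). \]
\end{prop}

\begin{proof}
Let $Z$ and $Z'$ be the kernel and cokernel of $1-\varphi:N\to\varphi^*N$. We
have $\psi\circ(1-\varphi)=\psi-1$, and $\psi:\varphi^*N\to N$ is surjective with
kernel $P$. By Lemma \ref{psiN}, the kernel--cokernel sequence of this composite
is
\begin{equation}\label{five}
0\to Z\to H^1_{\Iw}(T)\xrightarrow{1-\varphi}P\to Z'\to H^2_{\Iw}(T)\to0.
\end{equation}

Put $N'=X^{h+1}N$. Theorem \ref{wach}(2) gives $\varphi(N')\subset qN'$, whence
$\varphi^k(N')\subset(p,X)^kN'$ for all $k$. So $1-\varphi$ is bijective on $N'$,
and there is an exact sequence
\[ 0\to Z\to N/N'\xrightarrow{1-\varphi}\varphi^*N/N'\to Z'\to0. \]
Its middle terms are killed by $X^{h+1}q^h$. All its terms are therefore finitely
generated over $\OO$, and in particular torsion over $\Lambda$. Their
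characteristic ideals satisfy
\[ \frac{\mathrm{char}(Z')}{\mathrm{char}(Z)}
=\frac{\mathrm{char}(\varphi^*N/N')}{\mathrm{char}(N/N')}
=\mathrm{char}(\varphi^*N/N). \]
The determinant of a torsion $\Lambda$-module is the inverse of its
characteristic ideal. So \eqref{five} shows that $(\det\calL_V)(z)$ generates
$\mathrm{char}(\varphi^*N/N)\cdot\det_\Lambda P$.

It remains to see that $c$ generates $\mathrm{char}(\varphi^*N/N)$. As this module
is finitely generated over $\OO$, we need only find the characteristic polynomial
of $\gamma$ on each $\Delta$-eigenspace of $Q=(\varphi^*N/N)[1/p]$.

Let $\widehat R$ be the $q$-adic completion of $R$, which is also that of
$\OO[[X]][1/p]$. In $\widehat R$, the element $t$ generates the ideal $(q)$, while
$X$ and $\varphi(t/X)$ are units. Theorem \ref{wach}(3) then gives
$\widehat R\otimes\varphi^*N=\widehat R\otimes D$ and
\[ Q=(\widehat R\otimes D)/(\widehat R\otimes N)\simeq
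\bigoplus_i\widehat R/t^{w_i}. \]
Thus $t^jQ/t^{j+1}Q$ is free of rank $d_j=\#\{i:w_i>j\}$ over $E\otimes K_1$. It is
a quotient of $t^jK_1\otimes D$, so $\gamma$ acts on it by $\chi(\gamma)^j$. The
action of $\Delta=\Gal(K_1/\Qp)$ on it is semilinear, so by Galois descent each
$\Delta$-eigenspace has dimension $d_j$ over $E$. The characteristic ideal is
therefore generated by $\prod_{j\geq0}(\gamma-\chi(\gamma)^j)^{d_j}=c$.
\end{proof}

\section{The conjecture $C_{\Iw}(K_\infty/K,V)$}\label{chap4}

We express $C_{\Iw}$ in terms of $u_V$, compare the values of $u_V$ with the
numbers $b_\eta$, and prove the main results.

\subsection{Statement of the conjecture}\label{ciw}

Write $(\det\Exp_{V,h})(m)=\lambda z$ with $\lambda\in\calK$. By definition,
\[ \delta_{V,K_\infty/K}(z^{-1}\otimes\omega)
=\mathbf{\Gamma}_h(V)^{-1}\lambda\cdot\frac{t^{-r}\omega}{m}
=\mathbf{\Gamma}_h(V)^{-1}\lambda\,\alpha. \]
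Since $\dim\Fil^{-j}D=\#\{i:w_i\leq j\}$, we have
$\mathbf{\Gamma}_h(V)=\pm\prod_i\nabla_{w_i}\cdots\nabla_{h-1}
=\pm(\nabla^{[h]})^d/\ell(V)$. By \eqref{inverse} and \eqref{defu}, we also have
$\lambda\,u_V\,\ell(V)=\pm(\nabla^{[h]})^d$. Hence
$\delta_{V,K_\infty/K}(z^{-1}\otimes\omega)=\pm\alpha/u_V$, and
\begin{equation}\label{ciwform}
C_{\Iw}(K_\infty/K,V)\iff u_V\in\Lambda^\times.
\end{equation}

\subsection{Descent at regular characters}

The weights are now arbitrary. Let $\eta$ have conductor $p^a$, suppose that
$V_\eta$ is regular, and fix $n\geq\max(a,1)$. Shapiro's lemma followed by
specialisation at $\eta$ maps $H^1(K_n,V)$ to $H^1(\Qp,V_\eta)$. The corresponding
map on de Rham modules, compatible with $\exp$ and $\exp^*$, is
\[ \rho_\eta:K_n\otimes D\to D_\eta,\qquad
x\mapsto\sum_{g\in G_n}\eta(g)^{-1}g(x). \]
Define an isomorphism $\Xi_\eta:D\to D_\eta$ by
\[ \Xi_\eta=p^{-a}\tau(\eta)\varphi^{-a}\quad(\eta\neq1),\qquad
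\Xi_1=(1-p^{-1}\varphi^{-1})(1-\varphi)^{-1}. \]

\begin{lemm}\label{gauss}
If $F\in(R\otimes D)^{\psi=1}$ and $f=(1-\varphi)F\in\calH\otimes D$, then
$\rho_\eta(\ev_nF)=\Xi_\eta(\eta(f))$.
\end{lemm}

\begin{proof}
Iterating $F=f+\varphi(F)$ gives
\[ p^n\ev_nF=\sum_{k=1}^n\varphi^{-k}\bigl(f(\zeta_{p^k}-1)\bigr)+F(0),
\qquad(1-\varphi)F(0)=f(0), \]
where $\varphi$ acts on the factor $D$. Since $\rho_\eta\circ g=\eta(g)\rho_\eta$,
we have $\rho_\eta(f(\zeta_{p^k}-1))=\rho_\eta(\zeta_{p^k})\,\eta(f)$.

If $\eta\neq1$, then $\rho_\eta(\zeta_{p^a})=p^{n-a}\tau(\eta)$, and $\rho_\eta$
kills $1$ and the other $\zeta_{p^k}$. This gives the formula.

If $\eta=1$, then $\rho_1(1)=(p-1)p^{n-1}$, $\rho_1(\zeta_p)=-p^{n-1}$ and
$\rho_1(\zeta_{p^k})=0$ for $k\geq2$. The formula follows from $\eta(f)=f(0)$ and
$-p^{-1}\varphi^{-1}+(1-p^{-1})(1-\varphi)^{-1}=\Xi_1$.
\end{proof}

\begin{prop}\label{descent}
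If $V_\eta$ is regular, then $u_V$ has neither a zero nor a pole at $\eta$.
Moreover, if $z_\eta$ in \eqref{defb} is the specialisation of $z$, then
\[ b_\eta=\pm\,\eta(-1)^d\,\eta(u_V). \]
\end{prop}

\begin{proof}
Let $O=E[[s]]$ be the completed local ring of $\calH$ at $\eta$, with
$s=\nabla_0$. It is flat over $\Lambda$, and $\nabla_j=s-j$ is a unit in it for
$j\neq0$. The perfect complex $O\otimes\RG_{\Iw}(\Qp,T)$ reduces modulo $s$ to
$\RG(\Qp,V_\eta)$, whose cohomology lies in degree $1$. So
$M=O\otimes_\Lambda H^1_{\Iw}(T)$ is free of rank $d$, we have
$M/sM=H^1(\Qp,V_\eta)$, and $z$ is a basis of $\det M$.

By regularity, $\eta$ is not in the support of $V^H$ or of $\calD(V)/\calD(V)^0$.
We therefore have $O$-linear maps
\[ \calL=\calL_V:M\to O\otimes D,\qquad
\Omega=\pm(\nabla_1\cdots\nabla_{h-1})^{-1}\Exp_{V,h}:O\otimes D\to M. \]
By \eqref{inverse}, the sign can be chosen so that $\calL\,\Omega=s$. Their
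reductions modulo $s$ satisfy
\begin{equation}\label{mods}
\overline\Omega=\pm\exp\circ\,\Xi_\eta,\qquad
\Xi_\eta\circ\overline\calL=\pm\exp^*.
\end{equation}
The first equality is Theorem \ref{formulas}(1) combined with Lemma \ref{gauss}.
For the second, take $x\in H^1_{\Iw}(T)$ and apply Lemma \ref{gauss} to
$F=\nabla_{-1}\cdots\nabla_{-k}\,x$. Here $\ev_nF=k!\,\ev_nx$ and
$\eta(f)=k!\,\eta(\calL_Vx)$, so the equality follows from
Theorem \ref{formulas}(3).

Since $\calL\,\Omega=s$, each elementary divisor of $\calL$ is $1$ or $s$. Choose
bases $x_1,\dots,x_d$ of $M$ and $f_1,\dots,f_d$ of $O\otimes D$, with
$z=x_1\wedge\dots\wedge x_d$, such that
\[ \calL x_i=sf_i\quad(i\leq e),\qquad\calL x_i=f_i\quad(i>e). \]
As $\calL$ is injective, $\Omega f_i=x_i$ for $i\leq e$. By \eqref{mods},
\[ \bar x_i=\pm\exp(\Xi_\eta\bar f_i)\quad(i\leq e),\qquad
\exp^*(\bar x_i)=\pm\Xi_\eta\bar f_i\quad(i>e). \]
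These bases are thus adapted to \eqref{short}. It follows that
$e=\dim t_{V_\eta}=\#\{i:w_i\geq1\}$ and
\[ \theta^0_{V_\eta}(z_\eta)
=\pm(\det\Xi_\eta)(\bar f_1\wedge\dots\wedge\bar f_d). \]

On the other hand $u_V\,\ell(V)\,m=s^ef_1\wedge\dots\wedge f_d$, and the leading
term of $\ell(V)$ is $\pm\Gamma^*(V)s^e$. Hence $u_V\in O^\times$ and
\[ \theta^0_{V_\eta}(z_\eta)=\pm\,\eta(u_V)\,\Gamma^*(V)\,(\det\Xi_\eta)(m). \]
If $\eta\neq1$, then $\theta_{V_\eta}=\pm\theta^0_{V_\eta}$ and
$\Xi_\eta=\eta(-1)\tau(\eta^{-1})^{-1}\varphi^{-a}$. So \eqref{epsilon} gives
$(\det\Xi_\eta)(m)=\eta(-1)^d\eps(V_\eta)^{-1}m$. If $\eta=1$, then $\det\Xi_1$
cancels the factor in \eqref{euler}, and $\eps(V)=1$. In both cases comparison
with \eqref{defb} gives the formula. Every sign above depends only on $h$ and the
weights.
\end{proof}

\subsection{Main results}

\begin{theo}\label{mainIw}
We have $u_V\in\Lambda^\times$. Equivalently, $C_{\Iw}(K_\infty/K,V)$ holds.
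\end{theo}

\begin{proof}
By Lemma \ref{twist} we may assume that all $w_i$ lie in $[1,h]$. By
Proposition \ref{index} we may then take
\[ u_V=\nu/\nu_0,\qquad\text{where }\nu_0=\frac{\ell(V)}{c}
=\prod_{i=1}^d\prod_{j=0}^{w_i-1}\frac{\nabla_j}{\gamma-\chi(\gamma)^j}\in\calH. \]
We first show that $u_V$ has no zero or pole at any character $\kappa$ of
$\Gamma$. If $\kappa=\chi^j\eta$ with $j\in\ZZ$ and $\eta\neq1$ of finite order,
this follows from Lemma \ref{twist} and Proposition \ref{descent} for $V(-j)$. At
every other $\kappa$ we have $\kappa(\nu_0)\neq0$, so we must check that
$\kappa(\nu)\neq0$. This says that the values at $\kappa$ of the elements of $P$
span $D$, after extension of scalars. There are two cases.
\begin{itemize}
\item Suppose that $\kappa=\chi^j$ with $j\geq0$. By Theorem \ref{wach}(3),
$N[1/p]$ surjects onto $(R/X^{j+1})\otimes D$, and $x\mapsto(1+X)\varphi(x)$ is
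bijective on that space. Hence $P[1/p]$ also surjects onto it, and the values
$\chi^j(f)=(\partial^jf)(0)$ for $f\in P$ span $D$.
\item Otherwise $\kappa(\nabla^{[h]})\neq0$. Setting $X=0$ in
$N\subset\varphi^*N$ shows that $\varphi^{-1}$ preserves a lattice of $D$. So
$\calD(V)/\calD(V)^0$ is supported at characters $\chi^j$ with $j\geq0$, and not at
$\kappa$. The claim follows because $\nabla^{[h]}\calD(V)^0\subset\calH\cdot P$ by
\eqref{inverse}.
\end{itemize}

Thus $u_V$ is an analytic function without zeros on each of the $p-1$ open discs
that make up the space of characters. By the theory of Newton polygons, on each
disc it is a constant times a unit of $\OO[[\gamma-1]]$. We compute its valuation
at the centre $\gamma=1$. There the factor $\nabla_j/(\gamma-\chi(\gamma)^j)$ takes
the value
\[ \frac{1}{\log(1+p)}\quad(j=0),\qquad\frac{j}{(1+p)^j-1}\quad(j\geq1), \]
which has valuation $-1$ in both cases. So $\nu_0$ has valuation $-r$ at the
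centre. By Lemma \ref{basis}, so does $\nu$. Hence $u_V\in\Lambda^\times$, and we
conclude by \eqref{ciwform}.
\end{proof}

\begin{theo}\label{mainEP}
The conjecture $C_{\EP}(L/K,V)$ holds for every finite extension $L/K$ inside
$K_\infty$.
\end{theo}

\begin{proof}
Suppose first that $V$ is regular, so that every $V_\eta$ is regular. Take for
$z_L$ the image of $z$. By Proposition \ref{descent}, $(b_\eta)_\eta$ is the image
in $E[G]$ of $\pm\gamma_{-1}^d\,u_V$, where $\chi(\gamma_{-1})=-1$. This lies in
$\OO[G]^\times$ by Theorem \ref{mainIw}, and \eqref{cepform} applies.

In general, choose a basis $\mathbf{z}$ of
$\det^{-1}_{A[G]}\RG(L,T\otimes A(\mu))$, which is possible since $A[G]$ is
semilocal. For $y\in p\Zp$, the representation $V(\mu_y)$ is crystalline, with the
same weights as $V$. In \S\ref{cep} we may use for it the bases $\mathbf{z}_y$ and
$v_y^d\,m$, because $v_y$ is a unit. By \eqref{epsilon}, its local constant at a
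character $\eta$ of conductor $p^a$ is $e^{-pyda}\eps(V_\eta)$. Let
$b(y)=(b_\eta(y))_\eta\in E[G]$ be the element defined by \eqref{defb} from these
data. Proposition \ref{continuity}, applied to each $V_\eta$, shows that $b(y)$ is
continuous in $y$.

The Frobenius of $V(\mu_y)$ is $e^{-py}\varphi$, so $V(\mu_y)$ is regular for all
but finitely many $y$. For these $y$ we have just shown that
$b(y)\in\OO[G]^\times$. Since $\OO[G]^\times$ is closed in $E[G]$, letting $y$ tend
to $0$ gives $b(0)\in\OO[G]^\times$.
\end{proof}

Together with the reduction of \S\ref{notation}, these two theorems prove
Theorem A.

\begin{proof}[Proof of Corollary B]
Theorem \ref{mainEP} shows that each $b_\eta$ lies in $\OO^\times$. Hence
$C_{\EP}(\Qp,V'_\eta)$ holds for every $E$-linear crystalline representation $V'$
of $G_{\Qp}$ and every $\eta$ of finite order.

Now let $K$ be any finite unramified extension of $\Qp$. Taking
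$V'=\Ind_{K/\Qp}V$ gives (2). For (1), the conjecture $C_{\EP}(L,V)$ is the same
as $C_{\EP}(\Qp,\Ind_{L/\Qp}V)$. Over a large enough $E$, the representation
$\Ind_{L/\Qp}V$ is a direct sum of twists of $\Ind_{K/\Qp}V$ by characters of
$\Gal(L/\Qp)$. By the local Kronecker--Weber theorem, each such character is the
product of an unramified character and a finite order character of $\Gamma$. Each
summand is therefore of the form $V'_\eta$. By Tate's Euler characteristic
formula, the conjecture does not depend on the lattice. We may thus take a direct
sum of lattices in the summands, and the result follows.
\end{proof}

\end{document}
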